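\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\Large Ionization by Heavy Neutrinos with Large Electric Dipole Moments}

\vskip .5in

{\narrower\narrower
A heavy neutrino with an electric dipole moment $eD$ has long been expected to leave a faint track, with an energy loss linear in $D$. We show that the loss to electrons is instead $4\pi\alpha^2D^2mn_e(\gamma^2+1)$, where $m$ and $n_e$ are the electron mass and density. This is seven orders of magnitude below the most recent prediction. The result does not rest on the Born approximation. We prove an explicit bound on the sum of all higher orders for a Dirac electron, valid for any subcritical structure of the dipole at short distances; for $D=10^{-15}$ cm and $\gamma=2.3$ the correction is below one percent. A sum rule following from causality then bounds the soft collisions in any isotropic medium. For $D\le10^{-15}$ cm, a relativistic neutrino crosses tens of kilometers of scintillator, or more, between visible collisions, and leaves no track.
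\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Little is known about how CP violation enters the lepton sector. Electric dipole moments (EDMs) are among the best ways to find out, since the Standard Model contribution is negligible. The electron EDM is now known to be below $4.1\times10^{-30}$ e-cm \cite{jila}. A new heavy lepton is far less constrained, and in models where EDMs grow as the cube of the mass \cite{bbd}, its moment could exceed those of the known leptons by many orders of magnitude.

Sher \cite{sher} observed that a 100 GeV lepton might have an EDM $eD$ with $D$ as large as $10^{-15}$ cm, and that a long-lived neutrino with such a moment would ionize matter. Integrating the classical impulse given to an electron over impact parameters, he found
\begin{equation}
\left({dE\over dx}\right)_{\rm cl}=4\pi\alpha D\gamma\,n_e ,
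\label{classical}
\end{equation}
where $\gamma$ is the Lorentz factor of the neutrino. This is about $10^{-3}$ of the loss of a charged particle. The argument was refined in Refs.~\cite{nie,stevens}, which changed the coefficient, and it is the basis of the projected sensitivities of milliQan \cite{stevens} and MoEDAL-MAPP \cite{mapp}. The latest calculation is that of Arifeen et al.~\cite{arifeen}. According to their abstract and to the review in Ref.~\cite{review}, they predict about 10 keV/m for $D=10^{-16}$ cm and $\gamma\simeq2.3$.

How reliable is a classical calculation here? The integral leading to Eq.~(\ref{classical}) is dominated by its lower limit, $b_{\min}^2=\alpha D/m\gamma v^2$, where $v$ is the neutrino velocity. Seen from the neutrino, the electron has momentum $k=\gamma mv$, and so
\begin{equation}
(kb_{\min})^2=\eta,\qquad \eta\equiv\alpha Dm\gamma=1.9\times10^{-7}\,\gamma\,D_{15},
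\end{equation}
where $D_{15}=D/(10^{-15}\ {\rm cm})$. The collisions responsible for Eq.~(\ref{classical}) thus have much less than one unit of angular momentum, and cannot be assigned a trajectory.

A quantum treatment is needed, but lowest order does not settle the matter. The dipole potential is more singular than the Coulomb potential, and it exceeds the electron's energy at just the distances that produce Eq.~(\ref{classical}). One might therefore suspect that the linear law is an effect which the Born approximation misses. One might also hope that collective excitations or Cherenkov radiation would supply a track even if close collisions do not.

In this paper we rule out both possibilities. The main results are Eq.~(\ref{allorders}), which controls the scattering to all orders in $D$, and Eq.~(\ref{soft}), which bounds the soft energy loss in any isotropic medium. Together they replace the estimate (\ref{classical}) by Eq.~(\ref{loss}), with explicit errors, and they limit the number of collisions along the path. We set $\hbar=c=1$ and $e^2=4\pi\alpha$, and we neglect QED radiative corrections.

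\section{Heavy Neutrino Scattering}

Consider a neutral Dirac fermion of mass $M$ whose only electromagnetic vertex is $eD\sigma^{\mu\nu}\gamma_5q_\nu$, with $q=p'-p$ and $Q^2=-q^\mu q_\mu$. The Dirac equation gives
\begin{equation}
\bar u(p')\,i\sigma^{\mu\nu}q_\nu\gamma_5\,u(p)=-(p+p')^\mu\,\bar u(p')\gamma_5u(p).
\end{equation}
Summing over the final spin, one has $\sum|\bar u(p')\gamma_5u(p)|^2=2p\cdot p'-2M^2=Q^2$. This holds for any initial polarization, because the polarization-dependent part of the trace contains one $\gamma_5$ and at most three other Dirac matrices. Now $(p+p')^\mu$ is the current of a scalar. At lowest order in $D$, and on any target, we therefore have
\begin{equation}
d\sigma=D^2Q^2\times d\sigma(\hbox{spinless particle of unit charge}).
\label{rule}
\end{equation}
In particular, the rate does not depend on the orientation of the dipole.

For an electron at rest which acquires kinetic energy $T$, one has $Q^2=2mT$. The cross-section for a spinless unit charge is $d\sigma/dT=(2\pi\alpha^2/mv^2T^2)(1-v^2T/T_{\max})$ \cite{rossi}, and hence
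\begin{equation}
{d\sigma\over dT}={\sigma_0\over T}\left(1-{v^2T\over T_{\max}}\right),\qquad
\sigma_0={4\pi\alpha^2D^2\over v^2},\qquad
T_{\max}={2m\gamma^2v^2\over1+2\gamma m/M},
\label{born}
\end{equation}
where terms of relative order $m^2/M^2$ have been dropped. Multiplying by $n_eT$ and integrating, we find
\begin{equation}
{dE\over dx}=n_e\sigma_0T_{\max}\left(1-{v^2\over2}\right)
={4\pi\alpha^2D^2m\,n_e\,(\gamma^2+1)\over1+2\gamma m/M}.
\label{loss}
\end{equation}
From here on we take $\gamma m\ll M$. Then Eq.~(\ref{loss}) is smaller than Eq.~(\ref{classical}) by the factor $\eta(1+\gamma^{-2})$.

The lowest-order cross-sections are known. They appear in work on dipolar dark matter \cite{sigurdson} and, with relativistic kinematics, in Ref.~\cite{chu}. A rule like Eq.~(\ref{rule}) was used for a fast magnetic dipole in Ref.~\cite{essig}. What remains to be shown is that the higher orders are small.

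Following Lindhard and S{\o}rensen's treatment of heavy ions \cite{ls}, we go to the rest frame of the projectile. An electron of energy $E=\gamma m$ and momentum $k=Ev$ obeys the one-particle Dirac equation with Hamiltonian $\boldsymbol\alpha\cdot{\bf p}+\beta m+V$. Scattering through an angle $\theta$ corresponds to $T=T_{\max}\sin^2(\theta/2)$ in the laboratory. Write $a=\alpha D$, so that $\eta=aE$.

The point dipole form of $V$ must fail inside some radius $R$, set by the physics which generates the EDM. We do not want to assume a model for this region, so we take
\begin{equation}
V=-a\,{\boldsymbol\sigma\cdot\hat{\bf r}\over r^2}\,e^{-\mu r}\quad(r>R),\qquad
\|V\|\le{\lambda\over r}\,e^{-\mu r}\quad(r<R),\qquad\lambda={a\over R}.
\end{equation}
Here $\boldsymbol\sigma$ acts on the neutrino spin, and for $r<R$ the potential may be any Hermitian matrix obeying the bound. The parameter $\mu<k$ is an infrared regulator, and $1/\mu$ may be macroscopic. We will need $\lambda<1$, which is the familiar condition that a potential $\lambda/r$ be subcritical. With $\Lambda=1/R$, it is also the unitarity condition $\alpha D\Lambda<1$ of Ref.~\cite{sher}, where the benchmark value was $1/4$.

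For any weight $0\le h(\theta)\le1$, let $\sigma[h]=\int h\,d\sigma$ be the exact cross-section, averaged over the incident direction and spins. Let $\sigma_B[h]$ be its Born value for the screened point dipole, that is, for $R=0$. We will show that whenever $\lambda+16\eta<1$,
\begin{equation}
\left|\sqrt{\sigma[h]}-\sqrt{\sigma_B[h]}\right|\le\delta\sqrt{\sigma_0},\qquad
\delta={36\,\eta\sqrt{\ell}+7.1\sqrt{\lambda\eta}\over1-\lambda-16\eta}+3kR,
\label{allorders}
\end{equation}
where $\ell=\ln(3k/\mu)$. Note that $\delta$ is small even when the core is strongly coupled.

To begin, define $W=w^2=ae^{-\mu r}/[r\max(r,R)]$. Then $V=wUw$ with $\|U\|\le1$, and
\begin{equation}
W\le{a\over r^2}e^{-\mu r},\qquad W\le{\lambda\over r},\qquad\int W^2d^3r\le8\pi\lambda a.
\label{W}
\end{equation}
The outgoing Green's function is $G=-(\boldsymbol\alpha\cdot{\bf p}+\beta m+E)\,e^{ikr}/4\pi r$. We split it as $G_0+G_1$, where $G_0=-(\boldsymbol\alpha\cdot{\bf p})^{-1}$ and
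\begin{equation}
G_1({\bf r})=-(E+\beta m){e^{ikr}\over4\pi r}-i\boldsymbol\alpha\cdot\hat{\bf r}\,{(1-ikr)e^{ikr}-1\over4\pi r^2}.
\end{equation}
Set $K_j=wG_jw$ and $K=K_0+K_1$.

Since $|(1-ix)e^{ix}-1|\le2x$, the matrix $G_1({\bf r})$ has norm at most $(E+m+2k)/4\pi r\le4E/4\pi r$. Now $1/4\pi r$ is the kernel of $1/{\bf p}^2$, and Hardy's inequality, $\|f/r\|\le2\|\nabla f\|$, says that $r^{-1}{\bf p}^{-2}r^{-1}$ has norm at most 4. Thus
\begin{equation}
\|K_1\|\le16\eta,\qquad\|wG_0\|\le2\sqrt a,
\label{K1}
\end{equation}
where the second bound is again Hardy's inequality.

For $K_0$, write $\boldsymbol\alpha=\gamma_5\boldsymbol\Sigma$ and use the identity
\begin{equation}
r^{1/2}\,\boldsymbol\Sigma\cdot{\bf p}\;r^{1/2}=\boldsymbol\Sigma\cdot\hat{\bf r}\,\Big[-i\big(r\partial_r+\tfrac32\big)+i(1+\boldsymbol\Sigma\cdot{\bf L})\Big].
\end{equation}
The operators $-i(r\partial_r+\frac32)$ and $1+\boldsymbol\Sigma\cdot{\bf L}$ are Hermitian and commute, and the eigenvalues of the second are nonzero integers. The inverse of the left side therefore has norm at most one, an inequality due to Kato \cite{kato}. Since $W\le\lambda/r$, this gives $\|K_0\|\le\lambda$. Hence $\|K\|\le\lambda+16\eta<1$, and the Born series converges.

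Next we bound its sum. Let $\Phi$ map a function of direction and spin to the corresponding superposition of plane waves $ue^{i{\bf k}\cdot{\bf r}}$, with $u^\dagger u=1$, and put $A=w\Phi$. The on-shell $T$ matrix is
\begin{equation}
{\cal T}=A^\dagger UA+A^\dagger B\,(K_1+K_0)\,UA,\qquad B=U(1-KU)^{-1},
\label{T}
\end{equation}
with $\|B\|\le(1-\lambda-16\eta)^{-1}$. The first term is the Born amplitude for $V$. For an on-shell kernel $X$, define
\begin{equation}
{\cal N}(X)^2=\left({E\over2\pi}\right)^2{1\over4\pi d}\sum_{\rm spins}\int d\Omega\,d\Omega'\,|X|^2,
\end{equation}
where $d$ is the number of initial spin states. Then $\cal N$ is a multiple of the Hilbert--Schmidt norm $\|\cdot\|_2$, and $\sigma[h]={\cal N}(\sqrt h\,{\cal T})^2$. By the triangle inequality and $h\le1$, it is enough to bound $\cal N$ for three terms: the $K_1$ term, the $K_0$ term, and the change in the Born amplitude due to the core.

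For the $K_1$ term, we use $\|A^\dagger CA\|_2\le\|C\|\,\|A^\dagger A\|_2$, which holds for any bounded $C$. The positive operator $A^\dagger A=\Phi^\dagger W\Phi$, and hence its Hilbert--Schmidt norm, can only increase if $W$ is replaced by $ae^{-\mu r}/r^2$. The Fourier transform of the latter is $(4\pi a/Q)\arctan(Q/\mu)$. Using $d\Omega'=2\pi Q\,dQ/k^2$ and $\arctan y\le\min(y,\pi/2)$, we get
\begin{equation}
{\cal N}(A^\dagger A)^2\le2\sigma_0\int_0^{2k}{dQ\over Q}\arctan^2{Q\over\mu}\le{\pi^2\over2}\,\ell\,\sigma_0 .
\end{equation}
This term therefore has ${\cal N}\le16\eta\|B\|\,\pi\sqrt{\ell\sigma_0/2}\le36\,\eta\|B\|\sqrt{\ell\sigma_0}$.

For the $K_0$ term, we use $\|A^\dagger BK_0UA\|_2\le\|A\|\,\|B\|\,\|K_0UA\|_2$. Expanding each component of the plane waves in partial waves gives
\begin{equation}
\|A\|^2\le(4\pi)^2a\,\max_l\int_0^\infty j_l^2(kr)\,dr=\max_l{8\pi^3a\over(2l+1)k}={8\pi^3a\over k}.
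\end{equation}
Also $K_0UA=wG_0V\Phi$, and $V$ acting on a plane wave gives a function whose norm at each point is at most $W$. From Eqs.~(\ref{W}) and (\ref{K1}), it follows that $\|K_0UA\|_2^2\le4\pi d\cdot4a\cdot8\pi\lambda a$. This term therefore has
\begin{equation}
{\cal N}^2\le\|B\|^2\left({E\over2\pi}\right)^2{8\pi^3a\over k}\,32\pi\lambda a^2=16\pi\lambda\eta v\,\|B\|^2\sigma_0,
\end{equation}
and $\sqrt{16\pi}<7.1$.

Finally, $V$ differs from the screened point dipole only for $r<R$, and there by at most $a/r^2+\lambda/r$. The two Born amplitudes thus differ by at most $6\pi aR$, which gives ${\cal N}\le3kR\sqrt{\sigma_0}$. Adding the three contributions proves Eq.~(\ref{allorders}).

To apply this, note that $d\sigma_B$ is Eq.~(\ref{born}) multiplied by $[1-(\mu/Q)\arctan(Q/\mu)]^2$. The energy loss is $n_eT_{\max}\sigma[h]$ with $h=\sin^2(\theta/2)$. For this weight, $\sigma_B[h]$ is within $\pi\mu\sigma_0/k$ of $\sigma_0(1-v^2/2)$, which is at least $\sigma_0/2$. Apart from this negligible screening term, the relative error in Eq.~(\ref{loss}) is then at most $2\sqrt2\,\delta+2\delta^2$. Take $D=10^{-15}$ cm, $\lambda=1/4$ and $1/\mu=1$ cm. For $\gamma=2.3$, one finds $\delta=3.2\times10^{-3}$, and the error is below $1\%$. For $\gamma=100$, it is below $8\%$. Choosing $h$ to be a step function controls the number of hard collisions in the same way.

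The proof is unchanged if $\boldsymbol\sigma$ is replaced by a fixed unit vector, as in the classical calculations; $\sigma_B$ is then divided by three. The disagreement with Eq.~(\ref{classical}) thus has nothing to do with how the spin is treated. The classical regime requires $\eta\gtrsim1$, or $\gamma\gtrsim5\times10^6/D_{15}$, far beyond any collider.

\section{Heavy Neutrino Detection}

Electrons in a detector are bound, and they respond collectively. As in the Bethe theory, we divide the collisions at a momentum transfer $Q_0=\sqrt{2mT_0}$, with $T_0$ well above the binding energies and well below $T_{\max}$. For plastic scintillator, $T_0=3$ keV will do. Above $Q_0$, the electrons are treated as free and at rest, with the usual corrections of order $(v_{\rm orbital}/v)^2$. Below $Q_0$, the expansion parameter is $\alpha DQ_0/v\simeq2\times10^{-8}D_{15}/v$, and we use linear response.

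Let the medium be homogeneous and isotropic, with longitudinal and transverse dielectric functions $\epsilon_L(q,\omega)$ and $\epsilon_T(q,\omega)$. Here $\omega$ is the energy transfer, and $q^2=Q^2+\omega^2$ now denotes the square of the three-momentum transfer. Combining Eq.~(\ref{rule}) with the standard rate for a unit charge \cite{allison}, the number of collisions per unit length is
\begin{equation}
{dN\over dx\,dQ^2\,d\omega}={\alpha D^2Q^2\over\pi v^2}\,{\rm Im}\left[-{1\over q^2\epsilon_L}+{v^2-\omega^2/q^2\over q^2-\omega^2\epsilon_T}\right],\qquad0<\omega<\gamma vQ.
\label{medium}
\end{equation}
This includes atomic excitation, ionization, plasmons and Cherenkov radiation.

Remarkably, we do not need to know the dielectric functions. Let $F(\omega)$ be the bracket in Eq.~(\ref{medium}) evaluated at $v=1$, with $Q$ held fixed. In an absorbing medium, both $-1/\epsilon_L$ and $1/(q^2-\omega^2\epsilon_T)$ have nonnegative imaginary parts for $\omega>0$. Thus ${\rm Im}\,F\ge0$, and replacing the bracket by $F$ can only increase the rate.

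Up to a sign convention, $F$ is the retarded photon propagator of the medium, contracted twice with $n^\mu=(1,0,0,1)$, at momentum $(\omega,Q,0,\omega)$. It is gauge invariant because this momentum is orthogonal to $n$. As a Fourier transform, it depends on $\omega$ only through $e^{i\omega(t-z)}$, and causality confines the integral to $t-z\ge0$. So $F$ is analytic in the upper half plane, with $F(-\omega^*)=F(\omega)^*$.

At high frequencies the electrons respond as if free, so that $\epsilon_L\to1$ and $\omega^2(1-\epsilon_T)\to\omega_p^2=4\pi\alpha n_e/m$. (We omit pair production, which is of higher order in $\alpha$, and the small nuclear contribution to $\omega_p^2$.) Hence
\begin{equation}
F\to{1\over\omega^2}\left[-1+{Q^2\over Q^2+\omega_p^2}\right]=-{1\over\omega^2}\,{\omega_p^2\over Q^2+\omega_p^2}.
\end{equation}
Integrating $\omega F$ along the real axis and closing the contour above, we obtain
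\begin{equation}
\int_0^\infty\omega\,{\rm Im}\,F\,d\omega={\pi\over2}\,{\omega_p^2\over Q^2+\omega_p^2}.
\end{equation}
Inserting this in Eq.~(\ref{medium}), and using $\alpha D^2\omega_p^2/v^2=n_e\sigma_0/m$, gives
\begin{equation}
\left({dE\over dx}\right)_{Q<Q_0}\le{n_e\sigma_0\over2m}\left[Q_0^2-\omega_p^2\ln\left(1+{Q_0^2\over\omega_p^2}\right)\right]<n_e\sigma_0T_0 .
\label{soft}
\end{equation}
The first inequality becomes an equality as $v\to1$.

For a charge, the same sum rule gives Fermi's plateau \cite{fermi}. The use of dispersion relations along the light cone is due to Leontovich \cite{leontovich}, and was developed by Kirzhnits and collaborators, who applied it to the stopping of light neutrinos \cite{kirzhnits}. In the present case it shows that the soft loss lies between zero and $n_e\sigma_0T_0$, as it does for free electrons. The soft collisions can therefore shift Eq.~(\ref{loss}) by no more than a fraction $2T_0/T_{\max}$, which is $0.14\%$ at $\gamma=2.3$. To this accuracy, there is no dependence on a mean excitation energy and no density effect.

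Numerically, for a material of atomic number $Z$ and atomic weight ${\cal A}$, Eq.~(\ref{loss}) reads
\begin{equation}
{1\over\rho}{dE\over dx}=2.06\times10^{-10}\,{Z\over{\cal A}}\,(\gamma^2+1)\,D_{15}^2\ \ {\rm MeV\ g^{-1}\ cm^2}.
\end{equation}
For polyvinyltoluene ($Z/{\cal A}=0.541$, $\rho=1.03$ g cm$^{-3}$), with $D=10^{-16}$ cm and $\gamma=2.3$, this is $7\times10^{-4}$ eV/m. The prediction of Ref.~\cite{arifeen} for these parameters is $10^4$ eV/m.

Note that Eq.~(\ref{loss}) grows with the mass of the struck particle, so nuclei cannot be ignored. In the parton model, which applies for $\gamma\gg1$, a quark acts as a target of mass $xM_p$. The product $mn_e$ is then replaced by $\rho\int F_2\,dx\simeq0.15\rho$. This estimate makes the mean loss to hadrons roughly 500 times the loss to electrons. It comes from rare hadronic showers, however, and even this factor would leave the benchmark above short by more than $10^4$.

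When the mean loss per meter is far below one ionization energy, what matters is the number of collisions. To be visible in a scintillator, a collision must transfer at least the energy of an optical photon, $\omega_0\simeq3$ eV. The number of such collisions with $Q<Q_0$ is at most the soft energy loss divided by $\omega_0$. Adding the hard collisions from Eq.~(\ref{born}), we have
\begin{equation}
{dN\over dx}\le n_e\sigma_0\left[{T_0\over\omega_0}+\ln{T_{\max}\over T_0}\right],\qquad
n_e\sigma_0=2.25\times10^{-8}\,{D_{15}^2\over v^2}\ {\rm m}^{-1},
\label{count}
\end{equation}
where the number is for polyvinyltoluene. The bracket is below 1020 for $\gamma\le100$.

Hard collisions with nuclei must be added, and these we only estimate. Treating each nucleus as a point charge from $Q_0=55$ keV up to 1 GeV, which is generous, adds $(\sum_in_iZ_i^2/n_e)\ln(1\,{\rm GeV}^2/Q_0^2)\simeq5.2\times20\simeq100$ to the bracket. Deep inelastic scattering adds a few tens at most in the same range of $\gamma$. Both are small compared with the first term, and altogether
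\begin{equation}
{dN\over dx}\lesssim3\times10^{-5}\,{D_{15}^2\over v^2}\ {\rm m}^{-1}.
\label{rate}
\end{equation}
A minimum-ionizing particle makes more than $10^7$ collisions in the same meter.

What does this mean for experiments? The MAPP layout considered in Ref.~\cite{mapp} requires light in each of four sections, each 75 cm long. Even if a single collision in each were enough, Eq.~(\ref{rate}) limits the probability of such a track to about $3\times10^{-19}(D_{15}/v)^8$. An exposure of 300 fb$^{-1}$ contains about $2.4\times10^{16}$ inelastic proton collisions. Suppose that every one of them sent a neutrino with $D=10^{-15}$ cm and $v>0.6$ through the detector. One would still expect less than one track. Similarly, a detector with three one-meter layers would have to be crossed by some $3\times10^{13}(v/D_{15})^6$ neutrinos, or more, to record one. The EDM sensitivities projected in Refs.~\cite{stevens,mapp} therefore cannot be reached by looking for faint tracks. The millicharge searches of these experiments are, of course, unaffected.

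One signature does survive. A single hard collision, or the secondaries it produces, costs only two powers of $D$. For the linear collider example of Ref.~\cite{sher} ($M=100$ GeV, $\sqrt s=500$ GeV, $D=10^{-15}$ cm and a cross-section of 100 pb), 500 fb$^{-1}$ would yield $10^8$ neutrinos and antineutrinos. From Eq.~(\ref{born}), a meter of plastic surrounding the collision point would then contain about eight electron recoils above 100 keV, before any efficiencies or backgrounds are considered. Searches should thus use isolated recoils or missing momentum, as has been studied for lighter particles \cite{chu}.

\section{Conclusions}

The energy which a heavy neutrino loses to electrons through its EDM is quadratic in the moment, is independent of the polarization at leading order, and is given by Eq.~(\ref{loss}). For the parameters considered in the literature, it is about seven orders of magnitude below the classical value. Neither higher orders in the dipole field nor the response of the medium can make up the difference, and the neutrino leaves no ionization track.

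The bound on higher orders has been proved for a free Dirac electron in a static potential with a subcritical core. A supercritical core, which could support finely tuned resonances, is not covered. Bound electrons have been treated in linear response, and the hadronic contributions are estimates. A quantitative study of single recoils would need measured structure functions and a model of the backgrounds in a specific detector.

\end{document}
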